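# A short proof, by the method of images, of H²-regularity for two particles with contact interactions on a quantum graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolte and Kerner proved that certain two-particle Laplacians on a compact metric graph, with δ-type or hardcore contact interactions, have operator domains consisting of piecewise H² functions. We give a short proof that uses only reflections and one Fourier integral. It needs weaker hypotheses and quotes no elliptic regularity theorem. We also determine exactly which Robin couplings may be present at the corners.

## 1. Setting and results

### The operator

Let the graph have edges of lengths $l_1,\dots,l_E$. The configuration space is the disjoint union of the rectangles $D_{ee'}=(0,l_e)\times(0,l_{e'})$. Cutting each square $D_{ee}$ along its diagonal $d_e=\{x=y\}$ gives a disjoint union $D^*$ of rectangles and triangles.

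The rectangles $D_{ee'}$ have $n=4E^2$ sides. Parametrise each side $\sigma$, of length $|\sigma|$, affinely by $t\in[0,1]$ in the direction of increasing coordinate. Let $\psi_\sigma(t)$ be the trace of $\psi$ on $\sigma$, and put $\gamma\psi=(\psi_\sigma)_\sigma$.

The data are orthogonal projectors $P(t)$ and Hermitian matrices $L(t)$ on $\mathbb C^n$, and a real function $\alpha(t)$. Put $Q=1-P$. We always assume:

**(A)** $P$ is $C^{1,1}$, $L$ and $\alpha$ are Lipschitz, and $P(t)$ is diagonal for $t$ near $0$ and near $1$.

For **δ-interactions** define

$$V=\Big\{\psi\in\bigoplus_{e,e'}H^1(D_{ee'}):\ P\gamma\psi=0\ \text{a.e.}\Big\},$$

$$q(\psi,\varphi)=\int_{D^*}\langle\nabla\psi,\nabla\varphi\rangle-\int_0^1\langle L\gamma\psi,\gamma\varphi\rangle\,dt+\sum_e\int_{d_e}a\,\psi\bar\varphi\,ds .$$

Here $ds$ is arc length and $a(l_et,l_et)=\alpha(t)/\sqrt2$. For **hardcore interactions**, the elements of $V$ must also vanish on every $d_e$, and we put $a=0$.

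The trace inequality

$$\|\psi\|_{L^2(\partial D^*)}^2\le C\|\psi\|_{L^2}\|\psi\|_{H^1}\tag{1}$$

shows that $q$ is semibounded and that its form norm is equivalent to the $H^1$ norm. Hence $q$ is closed on $V$. Let $H$ be the associated self-adjoint operator. The form is called **regular** if $\mathcal D(H)\subset H^2(D^*)$.

These are the forms of [2], up to a normalisation. That paper uses the boundary vector $W\gamma\psi$, where $W=\operatorname{diag}(|\sigma|^{1/2})$. Its vertex data $(P_0,L_0)$ correspond to $L=WL_0W$ and to the orthogonal projector $P$ with kernel $W^{-1}\ker P_0$. Explicitly,

$$P=K(K+K^*-1)^{-1},\qquad K=WP_0W^{-1}.$$

The inverse exists because $(K+K^*-1)^2=1+(K-K^*)^*(K-K^*)$. Thus $P$ is as smooth as $P_0$, and $P=P_0$ wherever $P_0$ is diagonal.

### Previous results

The main theorem of Bolte and Kerner [2, Theorem 3.4] asserts regularity under (A) and the following further hypotheses:

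- $P$ is $C^3$;
- $P$ does not couple vertical sides to horizontal sides;
- $\alpha$ equals a constant $\alpha_0\ge0$ near $0$ and $1$.

They also adopt the vertex conditions of their earlier paper [1]. The regularity theorem of [1] assumes that $L=0$ near $0$ and $1$ (see also [3, Theorem 3.2]). This assumption is not repeated in the statement of [2, Theorem 3.4], but its proof uses it. We treat the statement both with and without it.

The proof in [2] has three ingredients:

1. The regularity theorem of [1], proved in an appendix of that paper by difference quotients.
2. An adaptation of the same method along the diagonals.
3. A splitting into symmetric and antisymmetric parts, followed by the theory of boundary value problems on corner domains of Grisvard [8] and Dauge [6].

I know of no other proof.

### What is new

**Theorem 1.** *Assume (A), and let $L$ vanish near $0$ and $1$. Then $q$ is regular, both for δ-interactions and for hardcore interactions.*

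This contains the Bolte–Kerner theorem and dispenses with the three further hypotheses listed above. The main contribution is the proof, which occupies Sections 2 and 3 and uses none of the three ingredients. Near any point, reflections turn the problem into a Poisson equation in a disc, with sources on straight lines. We regard these sources as given. By linearity the lines can then be treated one at a time, even where they cross.

To treat general $L$ we need some terminology. The **cells** are the uncut rectangles in the δ case, and the pieces of $D^*$ in the hardcore case. A corner of a cell has angle $\pi/2$ or $\pi/4$ and is bounded by two rays. For $\tau\in\{0,1\}$, let $\sigma(\tau)$ be the corner at the end $t=\tau$ of the side $\sigma$.

A ray is **Dirichlet** if it lies on a hardcore diagonal, or if it is the end $t=\tau$ of a side $\sigma$ with $P_{\sigma\sigma}(\tau)=1$. A corner is **free** if neither of its rays is Dirichlet. It is **mixed** if it is a right angle with exactly one Dirichlet ray.

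**Theorem 2.** *Assume (A). Then $q$ is regular if and only if, for every mixed corner $\sigma(\tau)$ with non-Dirichlet side $\sigma$, and for every free corner $c$,*

$$\sum_{\rho:\ \rho(\tau)=c}L_{\sigma\rho}(\tau)=0.\tag{C}$$

Condition (C) holds, for instance, if $L(0)$ and $L(1)$ are diagonal. It can fail, as an example in Section 4 shows. So if [2, Theorem 3.4] is read with no restriction on $L$ at the endpoints, it has exceptions, and Theorem 2 proves it in every case in which it is true.

### Tools and credit

The proof of Theorem 1 uses Plancherel's theorem and the following elementary facts.

- $H^1$ functions have $H^{1/2}$ traces on segments.
- A piecewise $H^1$ function with matching traces is $H^1$.
- On an interval, $H^{1/2}$ is preserved by Lipschitz multipliers, and its compactly supported elements extend by zero to $H^{1/2}(\mathbb R)$.

The method of images is classical. Egger and Kerner [7, §3.1] use it for two particles on a half-line, and odd reflection across a hardcore diagonal is Girardeau's Bose–Fermi map [9]. The potential in Lemma 3 is the usual single-layer potential of a line; compare [5, §3.1]. The integral condition at corners in Section 4 is also classical [8, §1.5.2]. We prove what we need of each.

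## 2. Two lemmas

Let $B$ be an open disc centred at $0$. For a segment $\ell$, let $\delta_\ell$ be arc-length measure on $\ell$.

**Lemma 3 (line sources).** *Let $\ell_1,\dots,\ell_k$ be diameters of $B$, with $k\ge0$. Suppose that $w\in H^1(B)$ satisfies*

$$-\Delta w=f+\sum_j g_j\delta_{\ell_j},\qquad f\in L^2(B),\quad g_j\in H^{1/2}(\ell_j).$$

*Then $w\in H^2(B'\setminus\bigcup_j\ell_j)$ for every smaller concentric disc $B'$.*

*Proof.* Choose $\chi\in C_c^\infty(B)$ equal to $1$ on $B'$. On $\mathbb R^2$,

$$(1-\Delta)(\chi w)=F+\sum_j\chi g_j\delta_{\ell_j},$$

where $F=\chi f+\chi w-2\nabla\chi\cdot\nabla w-w\Delta\chi\in L^2$. Apply the Fourier multiplier $(1-\Delta)^{-1}$ term by term. The term $F$ gives an element of $H^2(\mathbb R^2)$.

For the $j$th line term, rotate so that $\ell_j\subset\{y=0\}$, and put $h=\chi g_j\in H^{1/2}(\mathbb R)$. The Fourier transform in $x$ of $(1-\Delta)^{-1}(h\delta_{\ell_j})$ is

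$$\frac{e^{-\kappa|y|}}{2\kappa}\,\hat h(\xi),\qquad \kappa=(1+\xi^2)^{1/2}.$$

On either half-plane, a derivative of order at most two multiplies this by a factor of modulus at most $\kappa^2$. Moreover,

$$\int_{\mathbb R}\int_0^\infty\kappa^4\,\frac{e^{-2\kappa y}}{4\kappa^2}\,|\hat h|^2\,dy\,d\xi=\frac18\int_{\mathbb R}\kappa\,|\hat h|^2\,d\xi<\infty .$$

So each line term is $H^2$ off its own line. ∎

Now let $S$ be a sector of $B$ of angle $\pi$, $\pi/2$ or $\pi/4$. Designate some of its bounding lines as Dirichlet; a half-disc has just one bounding line. The reflections in the bounding lines generate a group $G$ of order $2$, $4$ or $8$, and the sectors $RS$, $R\in G$, tile $B$.

Let $\varepsilon:G\to\{\pm1\}$ be the character that is $-1$ on a generating reflection if its line is Dirichlet, and $+1$ otherwise. It exists because the defining relations, $R_i^2=1$ and $(R_1R_2)^m=1$ with $m\in\{2,4\}$, contain each generator an even number of times. For a function $u$ on $S$ define

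$$\tilde u(Rz)=\varepsilon(R)u(z),\qquad z\in S,\ R\in G.$$

**Lemma 4 (images).** *Let $u\in H^1(S)$ vanish on the Dirichlet lines, and let $\mu$ be a finite complex measure on $\bar S$. Suppose that*

$$\int_S\langle\nabla u,\nabla v\rangle=\int\bar v\,d\mu$$

*for all $v\in C_c^\infty(B)$ that vanish on the Dirichlet lines. Then $\tilde u\in H^1(B)$, and in $B$*

$$-\Delta\tilde u=\sum_{R\in G}\varepsilon(R)\,R_*\mu .$$

*Proof.* The traces of $\tilde u$ from adjacent sectors match, so $\tilde u\in H^1(B)$. For $\varphi\in C_c^\infty(B)$, the function $v=\sum_R\varepsilon(R)\,\varphi\circ R$ is odd across each Dirichlet line and so vanishes there. Hence

$$\int_B\langle\nabla\tilde u,\nabla\varphi\rangle=\int_S\langle\nabla u,\nabla v\rangle=\sum_R\varepsilon(R)\int\bar\varphi\circ R\,d\mu .\qquad∎$$

## 3. Proof of Theorem 1

Let $\psi\in\mathcal D(H)$ and $f=H\psi$, so that

$$q(\psi,\varphi)=\int f\bar\varphi\qquad\text{for all }\varphi\in V.\tag{2}$$

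By compactness, it suffices to show that $\psi$ is in $H^2(D^*)$ near each point of each closed cell.

**Step 1: points not on a side.** Near an interior point of a cell, (2) says

$$-\Delta\psi=f-a\psi\,\delta_{d_e},$$

where the last term is present only at points of a diagonal. Lemma 3 applies.

At an interior point of a hardcore diagonal, take a half-disc in the cell whose diameter lies on the diagonal, and designate that diameter Dirichlet. Lemma 4 gives $\Delta\tilde\psi\in L^2$, and Lemma 3 applies.

**Step 2: interior points of sides.** Fix $t_0\in(0,1)$. We treat the points with parameter $t_0$ on all $n$ sides at once. Let $S$ be a small upper half-disc about $(t_0,0)$ in the $(t,y)$-plane. Let $T_\sigma$ be the similarity of ratio $|\sigma|$ that sends $(t,0)$ to the point of $\sigma$ with parameter $t$ and maps $S$ into the adjacent cell. For $S$ small, the closed half-discs $T_\sigma\bar S$ are disjoint and avoid the diagonals and the other sides.

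Put $u=(\psi\circ T_\sigma)_\sigma$ and $F=(|\sigma|^2f\circ T_\sigma)_\sigma$. Then $Pu=0$ on $y=0$. Similarities preserve the Dirichlet integral in the plane, so (2) gives

$$\int_S\langle\nabla u,\nabla v\rangle=\int_S\langle F,v\rangle+\int_{y=0}\langle Lu,v\rangle\,dt\tag{3}$$

for all $v\in H^1(S;\mathbb C^n)$ that vanish near the arc and satisfy $Pv=0$ on $y=0$.

Let $M(t)$ be either $P(t)$ or $Q(t)$, and let $v$ be smooth and zero near the arc. The product rule and one integration by parts in $t$ give

$$\int_S\langle\nabla(Mu),\nabla v\rangle=\int_S\langle\nabla u,\nabla(Mv)\rangle-\int_S\langle 2M'\partial_tu+M''u,\,v\rangle .$$

Whenever $Mv$ is admissible in (3), it follows that

$$\int_S\langle\nabla(Mu),\nabla v\rangle=\int_S\langle F_M,v\rangle+\int_{y=0}\langle MLu,v\rangle\,dt,$$

where $F_M=MF-2M'\partial_tu-M''u\in L^2$. Now apply Lemma 4 to each component.

- For $M=Q$, the function $Qv$ is always admissible. So $-\Delta$ of the even extension of $Qu$ is an $L^2$ function plus $2QLu\,\delta_{\{y=0\}}$. The density $2QLu$ is in $H^{1/2}$.
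- For $M=P$, the function $Pv$ is admissible if $v=0$ on $y=0$, and $Pu$ itself vanishes there. So the odd extension of $Pu$ is $H^1$ and has its Laplacian in $L^2$.

By Lemma 3, $u=Pu+Qu$ is $H^2$ on a smaller half-disc.

**Step 3: corners.** Place the corner at $0$, and let $S$ be the intersection of its cell with a small disc. By (A) and continuity, $P$ is a constant diagonal projector near each endpoint. Therefore any smooth $v$ on $\bar S$ that vanishes near the arc and on the Dirichlet rays extends by zero to an element of $V$.

Since $L=0$ near the endpoints, (2) shows that Lemma 4 applies to $\psi|_S$ with

$$\mu=f\,dx\,dy-a\psi\,\delta_{d_e}.\tag{4}$$

The last term occurs only in the δ case, and only if a diagonal ends at this corner. If it is absent, then $\Delta\tilde\psi\in L^2$.

If it is present, then $S$ is a quadrant, and the four images of its bisector form two full diameters. Thus

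$$-\Delta\tilde\psi=\tilde f-a^\circ\tilde\psi\,\big(\delta_{\{x=y\}}+\delta_{\{x=-y\}}\big),$$

where $a^\circ(z)$ is the value of $a$ at distance $|z|$ from the corner. The function $a^\circ$ is Lipschitz and $\tilde\psi\in H^1$, so both densities are in $H^{1/2}$.

In either case Lemma 3 applies. This proves Theorem 1. ∎

### The operator domain

Whenever $q$ is regular, $H=-\Delta$ on $D^*$, and $\mathcal D(H)$ consists of the $\psi\in V\cap H^2(D^*)$ that satisfy

$$Q(\gamma'\psi+L\gamma\psi)=0\qquad\text{and, in the δ case,}\qquad\partial_\nu\psi^++\partial_\nu\psi^-=a\psi\ \text{ on each }d_e.\tag{5}$$

Here $\nu$ is the inward normal, $\psi^\pm$ are the restrictions to the two triangles, and $(\gamma'\psi)_\sigma=|\sigma|\,\partial_\nu\psi|_\sigma$. This is the domain $\mathcal D_2(P,L)$ of [2].

Indeed, for $\psi\in V\cap H^2(D^*)$ and $\varphi\in V$, Green's formula gives

$$q(\psi,\varphi)+\int_{D^*}\Delta\psi\,\bar\varphi=-\int_0^1\langle\gamma'\psi+L\gamma\psi,\gamma\varphi\rangle\,dt-\sum_e\int_{d_e}(\partial_\nu\psi^++\partial_\nu\psi^--a\psi)\,\bar\varphi\,ds .$$

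The right side vanishes under (5). For the converse, note that every $Qh$ with $h\in C_c^\infty((0,1);\mathbb C^n)$ equals $\gamma\varphi$ for some $\varphi\in V$ supported away from the diagonals. In the δ case we may also test with any $\varphi\in C_c^\infty(D_{ee})$.

## 4. Robin couplings at the corners: proof of Theorem 2

For functions of a small variable $s>0$, write $h\sim k$ if $\int_0^\eta|h-k|^2\,ds/s<\infty$ for some $\eta>0$.

Let $w$ be $H^1$ on a sector of angle less than $\pi$, and let $b_0,b_1$ be linearly independent vectors pointing into the closed sector. Then

$$w(sb_0)\sim w(sb_1).\tag{6}$$

To see this, put $b_\theta=(1-\theta)b_0+\theta b_1$. For almost every small $s$,

$$\frac{|w(sb_1)-w(sb_0)|^2}{s}\le|b_1-b_0|^2\int_0^1|\nabla w(sb_\theta)|^2\,s\,d\theta .$$

The right side is integrable in $s$, because $(s,\theta)\mapsto sb_\theta$ has Jacobian $s\,|\det(b_0,b_1)|$.

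### Sufficiency of (C)

Steps 1 and 2 did not use the vanishing of $L$. In Step 3, the measure (4) acquires a term $g\,\delta_\sigma$ for each non-Dirichlet ray $\sigma$. Here $g=|\sigma|^{-1}(L\gamma\psi)_\sigma$, which is an $H^{1/2}$ function of the distance from the corner.

Since $-I\in G$, the images of $g\,\delta_\sigma$ come in opposite pairs. Each pair is a source on a diameter. Up to sign, its density is the even extension of $g$ if $\varepsilon(-I)=1$, and the odd extension if $\varepsilon(-I)=-1$. We have $-I=R_1R_2$ at a right angle and $-I=(R_1R_2)^2$ at an angle $\pi/4$. So the odd extension occurs exactly at mixed corners.

The squared $H^{1/2}$ seminorm is $\iint|g(s)-g(s')|^2|s-s'|^{-2}\,ds\,ds'$. For the even and odd extensions, respectively, the only new term is

$$\iint_{s,s'>0}\frac{|g(s)\mp g(s')|^2}{(s+s')^2}\,ds\,ds' .$$

In the even case this is at most the squared seminorm of $g$. In the odd case it is at most $4\int|g|^2\,ds/s$. Hence Lemma 3 finishes the proof once we know that $(L\gamma\psi)_\sigma\sim0$ at each mixed corner $\sigma(\tau)$.

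Use the variable $s=|t-\tau|$. By (6), $\psi_\rho\sim0$ if the corner $\rho(\tau)$ is not free. Also by (6), the traces on the two rays at a free corner $c$ are equivalent; call one of them $h_c$. Let $m_c$ denote the sum in (C). Since $L$ is Lipschitz,

$$(L\gamma\psi)_\sigma\sim\sum_\rho L_{\sigma\rho}(\tau)\,\psi_\rho\sim\sum_{c\text{ free}}m_ch_c=0 .$$

### Necessity of (C)

Suppose that $q$ is regular. Fix a mixed corner $\sigma(\tau)$, with $\sigma$ along the positive $x$-axis and the Dirichlet ray along the positive $y$-axis. Let $\psi\in\mathcal D(H)$.

The function $\partial_y\psi$ is piecewise $H^1$ and vanishes on the $y$-axis near the corner. If a diagonal ends here, then by (5) the jump of $\partial_y\psi$ across it is a constant multiple of $a\psi$, which is $\sim0$ by (6). Applying (6) on each piece therefore gives $\partial_y\psi|_\sigma\sim0$. By (5), $(L\gamma\psi)_\sigma\sim0$.

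By Sobolev embedding, $\psi$ is continuous on the closed cells. Thus $(L\gamma\psi)_\sigma(\tau)=0$. Since $\psi$ vanishes at the corners that are not free, we obtain

$$\sum_{c\text{ free}}m_c\,\psi(c)=0\qquad\text{for all }\psi\in\mathcal D(H).\tag{7}$$

Fix a free corner $c$ and a smooth $\chi\in V$ supported near $c$, with $\chi(c)=1$. It remains to show that $\chi$ is a uniform limit of elements of $\mathcal D(H)$, since (7) then gives $m_c=0$.

For large $\lambda$, and with $\|\cdot\|$ the $L^2$ norm, put

$$\psi_\lambda=\lambda(H+\lambda)^{-1}\chi,\qquad w=\chi-\psi_\lambda,\qquad N^2=\|\nabla w\|^2+\lambda\|w\|^2 .$$

Then $H\psi_\lambda=\lambda w$. Using (1), and Green's formula for the smooth function $\chi$, we get

$$\tfrac12N^2\le q(w,w)+\lambda\|w\|^2=q(\chi,w)\le C\big(\|w\|+\|w\|_{L^2(\partial D^*)}\big)\le C\lambda^{-1/4}N .$$

Hence $\|w\|\le C\lambda^{-3/4}$. Regularity and the closed graph theorem give

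$$\|w\|_{H^2(D^*)}\le C\big(1+\|\psi_\lambda\|+\|H\psi_\lambda\|\big)\le C\lambda^{1/4}.$$

On a rectangle or triangle, Agmon's inequality states that $\|w\|_\infty^2\le C\|w\|\,\|w\|_{H^2}$ [4, Theorem 5.8]. Therefore $\|w\|_\infty^2\le C\lambda^{-1/2}\to0$. This proves Theorem 2. ∎

### An example in which (C) fails

Take two edges of length $1$, with either $\alpha=0$ or hardcore interactions. Let $P$ be the constant diagonal projector that imposes Dirichlet conditions on the sides $x=0$ and $y=0$ of $D_{22}$, and nowhere else. Let $L$ be the constant symmetric matrix whose only nonzero entries equal $1$ and couple

- the side $x=1$ of $D_{22}$ with the side $x=0$ of $D_{12}$;
- the side $y=1$ of $D_{22}$ with the side $y=0$ of $D_{12}$.

These data satisfy (A) and the three further hypotheses listed in Section 1, and $L=QLQ$. Let $\sigma$ be the side $x=1$ of $D_{22}$. The corner $\sigma(0)$ is mixed, the corner $c=(0,0)$ of $D_{12}$ is free, and the sum in (C) equals $1$. So this form is not regular, and some endpoint condition on $L$ is indispensable.
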